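\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,left=0.9in,right=0.9in,top=1in,bottom=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Lacunary maximal operators on nilpotent groups]{Lacunary maximal operators over ellipsoids and analytic surfaces on nilpotent groups}
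\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Oh determined the $2\times2$ matrices whose lacunary circular and elliptic maximal operators are bounded on $L^p(\R^3)$. We find the $L^p$ norm of the corresponding ellipsoidal operator in every dimension $d\ge2$, for every tuple of matrices and every set of dyadic semi-axes, up to constants depending only on $p$ and $d$. We also solve the boundedness problem for multiparameter dyadic families of real analytic surfaces in any simply connected nilpotent Lie group. No curvature is assumed, and the dilations need not be automorphisms. The maximal operator is bounded for all $1<p<\infty$ or for none, and a condition on the chords of the surfaces decides which case occurs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Lacunary maximal operators over curved surfaces are usually bounded on $L^p$ for all $p>1$. Kim and Oh \cite{KO} proved this for ellipses with dyadic semi-axes in the Heisenberg group $\mathbb H^1$. They also found that it can fail when the symplectic matrix in the group law is replaced by another $2\times2$ matrix $A$. By \cite[Theorem 1.3]{KO}, the exceptional matrices are $A=cI$ for circles and $A=c\diag(1,4^a)$ for ellipses, where $c\neq0$ and $a\in\Z$. We prove a sharp quantitative form of this theorem in all dimensions, and then characterize boundedness for analytic surfaces in groups of any step.

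Let $d\ge2$, let $A=(A_1,\dots,A_m)$ be a tuple of real $d\times d$ matrices, and let $\sigma$ be the normalized surface measure on $S^{d-1}$. For $k\in\Z^d$ put $t_k=\diag(2^{k_1},\dots,2^{k_d})$. For a nonempty set $\Lambda\subset\Z^d$ and $(x,z)\in\R^d\times\R^m$, define
\[
\mathcal E_{A,\Lambda}f(x,z)=\sup_{k\in\Lambda}\Big|\int_{S^{d-1}}f\big(x-t_ky,\ z-(x^{\mathsf T}A_it_ky)_{i=1}^m\big)\,d\sigma(y)\Big|.
\]
The two operators of \cite{KO} are the cases $d=2$, $m=1$, with $\Lambda=\Z\one$ and $\Lambda=\Z^2$. Here $\one=(1,\dots,1)$.

Write $S^\circ$ for the traceless part of a matrix $S$ and $|S|$ for its Hilbert--Schmidt norm. Let $\mathcal V_k$ be the linear span of $t_kA_1t_k,\dots,t_kA_mt_k$. With the convention $0/0=0$, set
\[
\kappa(k)=\sup_{S\in\mathcal V_k}\frac{|\tr S|}{|S^\circ|},\qquad
N(A,\Lambda)=\sup_{k\in\Lambda}\#\{j\ge0:\ k+j\one\in\Lambda,\ 4^j\le1+\kappa(k)\}.
\]
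Both quantities may be infinite. Note that $\kappa(k+\one)=\kappa(k)$.

\begin{theorem}\label{T1}
For $1<p<\infty$,
\[
\|\mathcal E_{A,\Lambda}\|_{L^p(\R^{d+m})\to L^p(\R^{d+m})}\approx N(A,\Lambda)^{1/p},
\]
with constants depending only on $p$ and $d$.
\end{theorem}

\begin{corollary}\label{C1}
For $1<p<\infty$, the norm of $\mathcal E_{A,\Z^d}$ is comparable to $(\log(2+\sup_k\kappa(k)))^{1/p}$. It is finite if and only if $I$ is not in the closure of $\bigcup_k\mathcal V_k$. For a single matrix $A$, this means that $A$ is not of the form $c\diag(4^{a_1},\dots,4^{a_d})$ with $c\ne0$ and $a\in\Z^d$.
\end{corollary}

\begin{remark}
A new obstruction appears when $m\ge2$. Let $A_1=\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$ and $A_2=\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$. No $\mathcal V_k$ contains $I$, so the ellipses with any fixed value of $k_1-k_2$ give a bounded operator. However, $\left(\begin{smallmatrix}1&2^{k_2-k_1}\\0&1\end{smallmatrix}\right)\in\mathcal V_k$, so $\mathcal E_{A,\Z^2}$ is unbounded. In the other direction, if $\Lambda$ meets each line parallel to $\one$ in boundedly many points, then $\mathcal E_{A,\Lambda}$ is bounded uniformly in $A$.
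\end{remark}

We turn to the general problem. Let $G$ be a connected, simply connected nilpotent Lie group with Lie algebra $\fg$. Let $\Omega$ be a connected real analytic manifold, and let $w$ be a smooth, compactly supported probability density on $\Omega$. Let $d\ge1$. Given finitely many analytic maps $\phi_\alpha:\Omega\to\fg$, indexed by $\alpha\in\Z^d$, put
\[
\gamma_k(y)=\exp\Big(\sum_\alpha2^{k\cdot\alpha}\phi_\alpha(y)\Big),\qquad
\mathcal Mf(x)=\sup_{k\in\Z^d}\Big|\int_\Omega f(x\gamma_k(y))\,dw(y)\Big|.
\]
For example, $\Omega$ may be a submanifold of $\R^d$ and $\gamma_k(y)=\exp P(t_ky)$, where $P:\R^d\to\fg$ is any polynomial. Let $\Sigma_k=\gamma_k(\operatorname{supp}w)$. We call the elements of $\cC_k=\Sigma_k^{-1}\Sigma_k$ the \emph{chords} of $\Sigma_k$.

\begin{theorem}\label{T2}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\mathcal M$ is bounded on $L^p(G)$ for all $1<p\le\infty$.
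\item[(ii)] $\mathcal M$ is bounded on $L^p(G)$ for some $0<p<\infty$.
\item[(iii)] There is $C$ such that $|\{x: x\Sigma_k\subset E\text{ for some }k\}|\le C|E|$ for all open sets $E\subset G$.
\item[(iv)] For each $a\in\Z^d$ there is $N\in\mathbb N$ such that
\[
\Sigma_k^{-1}\Sigma_{k+a}\subset(\cC_k\,\cC_{k+a}\cdots\cC_{k+Na})^N\qquad\text{for all }k\in\Z^d.
\]
\end{enumerate}
\end{theorem}

Condition (iv) says that one can travel from $\Sigma_k$ to $\Sigma_{k+a}$ along boundedly many chords of nearby surfaces in the same progression. We record two special cases.

\begin{corollary}\label{C2}
Let $1<p<\infty$.
\begin{enumerate}
\item[(a)] Let $G$ be a homogeneous group with positive integer exponents, let $\delta_k$ be the dilation by $2^k$, and let $\gamma_k=\delta_k\circ\gamma_0$. Then $\mathcal M$ is bounded on $L^p$ if and only if $\Sigma_0$ lies in the smallest dilation invariant connected subgroup containing $\cC_0$.
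\item[(b)] Let $X_1,\dots,X_d\in\fg$ be arbitrary. Let $\phi:\Omega\to\R^d$ be analytic, with $0$ in the affine span of its image, and let $\gamma_k=\exp(\sum_i2^{k_i}\phi_iX_i)$. Then $\mathcal M$ is bounded on $L^p$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem \ref{T2} also applies when $k$ runs over a coset of a subgroup of $\Z^d$. Arbitrary sets $\Lambda$ are treated only in Theorem \ref{T1}, and we do not consider endpoint estimates at $p=1$.
\end{remark}

\subsection*{Historical remark}
Calder\'on \cite{Cal} proved the $L^p$ boundedness of lacunary spherical means for $p>1$. Duoandikoetxea and Rubio de Francia \cite{DR} extended this to measures with power Fourier decay. For lacunary spherical means on Heisenberg groups, see \cite{BHRT,RSS}. Govindan Sheri, Hickman and Wright \cite{GHW} treated one-parameter automorphic dilations of homogeneous groups under a curvature assumption, which for our surfaces amounts to requiring that the chords generate $G$. Corollary \ref{C2}(a) gives the exact condition for analytic surfaces and integer exponents. Suprema over all radii pose a different problem; see \cite{RyS,LSWW} for recent results.

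Multiparameter maximal theorems are due to Ricci and Stein \cite{RS92} and, for the strong maximal function on a nilpotent group, to Christ \cite{C92}. Stein and Street \cite{SS} proved that local multiparameter maximal Radon transforms along analytic surfaces passing through the base point are always bounded. The examples of \cite{KO} show that this is false for surfaces which miss the base point. In Euclidean space, the segments in the directions $(2^{k_1},\dots,2^{k_d})$ were treated by Carbery \cite{Car}, after work of Nagel, Stein and Wainger \cite{NSW}. Parcet and Rogers \cite{PR} later found a general almost orthogonality principle for directions. Corollary \ref{C2}(b) includes Carbery's theorem on every nilpotent group. As far as we know, \cite{KO} is the closest earlier result giving a necessary and sufficient condition for the operators considered here.

\subsection*{This paper}
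We lift the problem to a group on which the dilations are automorphisms, as in \cite{C92}, and study the subgroup $H$ generated by the chords. If $H$ is not dilation invariant, we can either enlarge $H$ or remove one parameter. If $H$ is invariant, condition (iv) allows us to recenter the averages.

The first of these steps is modelled on the inclusion--exclusion of frequency wedges in \cite{PR}. That argument uses Fourier supports, which are not available for noncommuting vector fields. We replace them by a polynomial identity, which is the main new ingredient. We also use the iterated $T^*T$ method of \cite{C85,RS88}, the subtraction of lower dimensional terms from \cite{RS92}, the bootstrap of \cite{NSW}, and shifted maximal functions as in \cite{NS}. As in \cite{KO}, our Littlewood--Paley projections act along one-parameter subgroups.

Section \ref{S2} contains the tools. Section \ref{S3} reduces the sufficiency of (iv) to three propositions, which are proved in Sections \ref{S4} and \ref{S5}. Section \ref{S6} proves necessity, and Section \ref{S7} proves Theorem \ref{T1} and the corollaries.

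\subsection*{Notation}
All Lie groups are connected, simply connected and nilpotent. Their subgroups are assumed connected, and so are closed. Lie algebras carry fixed Euclidean norms, and $|g|=|\log g|$. A homomorphism acts on vectors by its differential and on measures by push-forward. We write convolution as juxtaposition, identify $g$ with the point mass at $g$, and denote the identity by $1$. A measure acts on functions by
\[
\mu f(x)=\int f(xg)\,d\mu(g),\qquad\text{so that}\quad(\mu\nu)f=\mu(\nu f).
\]
We write $|\mu|$ for the variation of $\mu$, $\|\mu\|$ for its total variation norm, and $\|\mu\|_*$ for its operator norm on $L^2$. By amenability, $\|\mu\|_*$ is the largest norm of $\mu$ in a unitary representation. Hence it does not increase under homomorphisms, and it can be computed in any subgroup carrying $\mu$.

For a Schwartz function $\phi(\xi)=\int e^{it\xi}\check\phi(t)\,dt$ and a vector $X$, let $\phi(X)$ be the image of $\check\phi(t)\,dt$ under $t\mapsto\exp tX$. Fix $\psi$ such that $\check\psi\in C_c^\infty(-1,1)$ is an even probability density with $\check\psi(0)>0$. Lipschitz norms include the supremum norm. The positive constants $C,c,\eps$ may change from line to line.

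\section{Smoothing estimates and Littlewood--Paley theory on nilpotent groups}\label{S2}

\subsection{Smoothing}
The first lemma is essentially contained in \cite{C85,RS88}.

\begin{lemma}\label{smooth}
Let $\gamma:\Omega\to L$ be an analytic map from a connected manifold into a group $L$, and let $K\subset\Omega$ be compact with nonempty interior. The group $H$ generated by $\gamma(\Omega)^{-1}\gamma(\Omega)$ is closed and connected. Each compact subset of $H$ lies in a power of $\gamma(K)^{-1}\gamma(K)$. There are $C,\eps>0$ such that the image $\mu$ under $\gamma$ of any Lipschitz density $w$ supported in $K$ satisfies
\[
\|\mu(h-1)\|_*\le C\|w\|_{\rm Lip}|h|^\eps,\qquad h\in H.
\]
\end{lemma}

\begin{proof}
The group $H$ is arcwise connected, so it is a connected Lie subgroup by Yamabe's theorem, and hence closed. It is the union of the images of the analytic maps $\Theta_N=\prod_{i=1}^N\gamma(y_i)^{-1}\gamma(y_i')$ on $\Omega^{2N}$. By Sard's theorem, some $\Theta_N$ is a submersion into $H$ at one point, and therefore on a dense set. Thus $(\gamma(K)^{-1}\gamma(K))^{2N}$ is a neighborhood of $1$ in $H$, which proves the second assertion.

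We use the following fact from \cite[\S2]{RS88}; see also \cite[\S7]{CNSW}. Suppose that an analytic map is a submersion on a dense set. Then it sends $C^1$ densities supported in a fixed compact set to densities satisfying an $L^1$ H\"older condition of a fixed order, with constant bounded by a multiple of the $C^1$ norm. By mollification, this also holds for Lipschitz densities.

Normalize $\|w\|_{\rm Lip}=1$ and let $\mu^*$ be the adjoint of $\mu$. Applying this fact to $\Theta_N$ gives $\|(\mu^*\mu)^N(h-1)\|\lesssim|h|^\eps$. The spectral theorem gives $\|\mu f\|_2^{2N}\le\|f\|_2^{2N-1}\|(\mu^*\mu)^Nf\|_2$. Replacing $f$ by $(h-1)f$ finishes the proof.
\end{proof}

Fix a step $s$, and let $F_q$ be the free nilpotent group of step $s$ on $q$ generators. Let $Y=(Y_1,\dots,Y_q)$ be vectors in a Lie algebra of step at most $s$. For $g\in F_q$, let $g(Y)$ be the image of $g$ when the generators are sent to the $Y_i$. A \emph{word} with \emph{letters} $Y_i$ is a measure
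\[
\omega(Y)=\phi_1(Y_1)\cdots\phi_a(Y_a)\,g(Y)\,\phi_{a+1}(Y_{a+1})\cdots\phi_q(Y_q),\qquad\phi_i\in\mathcal S(\R).
\]
Except in Lemma \ref{RS}, we shall have $g=1$.

\begin{lemma}\label{word}
Let $g$ lie in a fixed compact set. If $Y_i'=Y_i+\sum_jc_{ij}Y_j$ with $|c_{ij}|\le\tau$, then
\[
\|\omega(Y')-\omega(Y)\|_*\le C\tau^\eps\prod_i\|\phi_i\|_{\mathcal S}.
\]
Here $C$, $\eps$ and the Schwartz seminorm depend only on $q$, $s$ and the compact set.
\end{lemma}

\begin{proof}
The word is an image of the density $\prod_i\check\phi_i(t_i)$ on $\R^q$. Cut this density into dyadic pieces supported in $|t|\le2^j$, $j\ge0$. In the $j$th piece, rescale $t$ by $2^{-j}$ and $Y,Y'$ by $2^j$. This contracts $g$ and preserves the hypothesis, and the Lipschitz norms of the rescaled pieces are summable. So it suffices to treat an arbitrary density supported in the unit ball with Lipschitz norm at most $1$.

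We may assume that the $Y_i$ are the generators of $F_q$ and that $\tau$ is small. Put $\omega=\omega(Y)$. Then $\omega(Y')=\beta(\omega)$ for an automorphism $\beta=\mathrm{id}+O(\tau)$. Also $\omega=g\,\beta_g(\omega_0)$, where $\omega_0$ is the same measure with $g=1$, and the automorphism $\beta_g$ conjugates $Y_1,\dots,Y_a$ by $g^{-1}$ and fixes the other generators. Lemma \ref{smooth}, applied to $\omega_0$, gives $\|\omega(h-1)\|_*\lesssim|h|^\eps$ on $F_q$. Let $\Phi$ be a standard mollifier of radius $\varrho\le1$ on $F_q$. Then
\[
\|\beta(\omega)-\omega\|_*\le2\|\omega-\omega\Phi\|_*+\|\beta(\omega\Phi)-\omega\Phi\|\lesssim\varrho^\eps+\tau\varrho^{-C}.
\]
Take $\varrho$ to be a small power of $\tau$.
\end{proof}

\subsection{Two facts about maximal functions}
The first part of the next lemma comes from \cite{NSW,DR}. The second is an interpolation argument of Christ, used in \cite{Car,PR}.

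\begin{lemma}\label{vv}
Let $1<p\le2$, let $(\mu_k)$ be a finite family of finite measures on $G$, and let $\mathbf b$ be the $L^p$ norm of the maximal operator of the measures $|\mu_k|$.
\begin{enumerate}
\item[(i)] If $\|\mu_k\|\le1$ and $2/q=1+1/p$, then $(f_k)\mapsto(\mu_kf_k)$ has norm at most $\mathbf b^{1/2}$ on $L^q(\ell^2)$.
\item[(ii)] Partition the indices into sets $\Lambda_j$, and suppose that each operator $\sup_{k\in\Lambda_j}|\mu_kf|$ has $L^p$ norm at most $b$. Then
\[
\Big\|\sup_j\sup_{k\in\Lambda_j}|\mu_kf_j|\Big\|_p\le b^{p/2}\,\mathbf b^{1-p/2}\|(f_j)\|_{L^p(\ell^2)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), interpolate between $L^1(\ell^1)$ and $L^p(\ell^\infty)$. In (ii), the map $(f_j)\mapsto(\mu_kf_j)_{j,\,k\in\Lambda_j}$ takes values in $L^p(\ell^\infty)$. Its norm is at most $b$ on $L^p(\ell^p)$ and at most $\mathbf b$ on $L^p(\ell^\infty)$. Interpolate again.
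\end{proof}

\begin{lemma}[cf.\ \cite{NS}]\label{shift}
Let $X\in\fg$, $t\in\R$ and $\tau>0$. Suppose that $S\subset\Z$ has at most $n$ points in each interval of length $\log_2(2+|t|/\tau)$. Then, for $p>1$,
\[
\Big\|\sup_{j\in S}\frac1\tau\int_t^{t+\tau}|f(x\exp(2^juX))|\,du\Big\|_p\le C_p(1+n)\|f\|_p.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem we may take $G=\R$ and $X=1$. Suppose that the $j$th average at $x$ exceeds $\lambda$. Then $x+2^j(t,t+\tau)$ lies in a component $O$ of the set where the uncentered Hardy--Littlewood maximal function exceeds $\lambda$. Thus $2^j\tau\le|O|$ and $x\in\overline O-2^jt$. For fixed $O$, the indices with $2^j|t|\le|O|$ contribute a set of measure at most $3|O|$, and there are at most $n$ other indices. This gives the weak type $(1,1)$ bound $C(1+n)$, which we interpolate with $L^\infty$.
\end{proof}

\subsection{Littlewood--Paley theory}\label{LP}
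Let $X_1,\dots,X_r$ be the generators of $F_r$. For $n\in\Z^r$, let $\delta_n$ be the automorphism $X_i\mapsto2^{n_i}X_i$, and write $\mu_n=\delta_n\mu$ for measures and vectors. Measures on $F_r$ act on functions on $G$ through a homomorphism $F_r\to G$, which we suppress. All constants are independent of this homomorphism and of $G$.

Put $M=r!+1$. Choose an even $\varphi\in C_c^\infty(\R\setminus\{0\})$ with $\varphi\ge0$ and $\sum_j\varphi(2^j\xi)^{M+1}=1$ for $\xi\ne0$. Set
\[
Q=\varphi(X_1)\cdots\varphi(X_r),\qquad B=\varphi(X_r)^M\cdots\varphi(X_1)^M.
\]
If no $X_i$ is mapped to $0$, then for $1<p<\infty$,
\begin{equation}\label{lp}
\|(Q_jf)_{j\in\Z^r}\|_{L^p(\ell^2)}\approx\|f\|_p,\qquad
\Big\|\sum_jB_jg_j\Big\|_p\lesssim\|(g_j)\|_{L^p(\ell^2)},\qquad f=\sum_jB_jQ_jf.
\end{equation}
These statements also hold for Hilbert space valued functions. The inequalities follow by iterating the Hilbert space valued Littlewood--Paley theorem on the cosets of the groups $\exp\R X_i$. The identity follows by summing first in $j_1$, then in $j_2$, and so on.

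For $I\subset[r]=\{1,\dots,r\}$, let $\rho_I$ be the endomorphism which sends $X_i$ to $0$ for $i\in I$ and fixes the other generators. Put
\[
\Psi^I=\prod_{i\in I}\psi(X_i),\qquad\mu^\sharp=\sum_{I\subset[r]}(-1)^{|I|}\Psi^I\rho_I(\mu),
\]
with products in increasing order. Pairing $I$ with $I\cup\{i\}$ shows that $\rho_{\{i\}}(\mu^\sharp)=0$. In particular, $\mu_n^\sharp$ acts as zero if some $X_i$ is mapped to $0$. So we may always use \eqref{lp} when estimating $\mu_n^\sharp$.

\begin{lemma}\label{RS}
Let $\nu$ be supported in a fixed compact subset of $F_r$, with $\|\nu\|\le1$ and $\|\nu\|_*\le\eta\le1$. Let $\ell\ge1$ and $\Psi=\prod_{i=1}^r\psi(2^{-\ell}X_i)$. Then
\[
\Big\|\sup_{n\in\Z^r}|(\nu\Psi)_nf|\Big\|_2\lesssim\ell^r\eta^{1/2}\|f\|_2.
\]
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put $\mu=\nu\Psi$. The terms of $\mu^\sharp$ with $I\neq\emptyset$ are controlled by the induction hypothesis and the one-dimensional maximal theorem. It remains to treat $\mu^\sharp$. We claim that
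\begin{equation}\label{rs}
\|\mu^\sharp B_v\|_*\lesssim\min\{\eta,\,2^{C\ell-\eps|v|}\},\qquad v\in\Z^r.
\end{equation}
The first bound is clear. For the second, we may assume that $\nu$ is a point mass $g$. Each term $\Psi^I\rho_I(g)\rho_I(\Psi)B_v$ is then a word. Its letters are the $X_i$, occurring once each with the function $\psi$ or $\psi(2^{-\ell}\cdot)$, and the letters $2^{v_i}X_i$ of $B_v$. We express $\rho_I(g)$ through the former.

Choose $i$ with $|v_i|$ maximal. If $v_i\le0$, replace one letter $2^{v_i}X_i$ of $B_v$ by $0$. This kills the word, since $\varphi(0)=0$. If $v_i>0$, replace the letter $X_i$ by $0$. This turns the sum over $I$ into $\rho_{\{i\}}(\mu^\sharp)B_v=0$. In both cases Lemma \ref{word} applies with $\tau=2^{-|v_i|}$, and \eqref{rs} follows. Finally, by \eqref{lp},
\[
\|(\mu^\sharp_nf)_n\|_{L^2(\ell^2)}\le\sum_v\|\mu^\sharp B_v\|_*\|(Q_{n+v}f)_n\|_{L^2(\ell^2)}\lesssim\ell^r\eta^{1/2}\|f\|_2.\qedhere
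\]
\end{proof}

\section{Structure of the proof for Theorem \ref{T2}}\label{S3}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate. Here we organize the proof of (iv)$\Rightarrow$(i).

\subsection{Lifting and the chord condition}
A \emph{model} for $(\gamma_k)$ consists of a group $L$, automorphisms $\delta_k$ of $L$ for $k\in\Z^d$, a homomorphism $\pi:L\to G$, and an analytic map $\gamma:\Omega\to L$. We require that $\fl$ have a basis of vectors $X$ with $\delta_kX=2^{k\cdot\alpha(X)}X$, $\alpha(X)\in\Z^d$, and that
\[
\gamma_k=\pi_k\circ\gamma,\qquad\text{where }\pi_k=\pi\circ\delta_k.
\]
A model always exists. Write $\phi_\alpha=\sum_i\phi_{\alpha,i}e_i$ in a basis of $\fg$. Let $L$ be free, of the same step as $G$, on generators $e_{\alpha,i}$. Put $\delta_ke_{\alpha,i}=2^{k\cdot\alpha}e_{\alpha,i}$, $\pi e_{\alpha,i}=e_i$ and $\gamma=\exp\sum\phi_{\alpha,i}e_{\alpha,i}$.

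Fix any model, and let $s$ be the step of $L$. Let $\Sigma=\gamma(\operatorname{supp}w)$ and $\cC=\Sigma^{-1}\Sigma$, and fix $g\in\Sigma$. For a subgroup $H\subset L$ and $Y\in\fl$, put
\[
\|Y\|_{k,H}=\inf\{|Y'|:\ Y'\in\fh,\ \pi_kY'=\pi_kY\}\in[0,\infty].
\]
The vectors with $\sup_k\|Y\|_{k,H}<\infty$ form a subalgebra $\fh^+\supset\fh$, on which $\|Y\|_{k,H}\lesssim|Y|$. The corresponding group $H^+$ increases with $H$. If $\delta_aH=H$, then $\delta_aH^+=H^+$, because $\pi_k\delta_a=\pi_{k+a}$.

Let $H_0$ be the group generated by $\cC$, and let $H_a$ be the group generated by all $\delta_{ja}H_0$, $j\ge0$. Finitely many $j$ suffice, and $H_a$ is the smallest $\delta_a$-invariant subgroup containing $H_0$. By Lemma \ref{smooth} and Baire's theorem, every compact subset of $H_a$ lies in one of the compact sets $(\cC\,\delta_a\cC\cdots\delta_{Na}\cC)^N\subset H_a$. Moreover,
\[
g^{-1}\delta_ag\in\Sigma^{-1}\delta_a\Sigma\subset\cC\,(g^{-1}\delta_ag)\,\delta_a\cC.
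\]
Hence (iv) is equivalent to
\begin{equation}\label{chord}
g^{-1}\delta_ag\in H_a^+\qquad\text{for every }a\in\Z^d.
\end{equation}

\subsection{The induction}
It suffices to consider $1<p\le2$ and to restrict $k$ to a finite set $\Lambda$, provided the bounds do not depend on $\Lambda$. For a subgroup $\Gamma\subset\Z^d$ and a measure $\nu$ on $L$, define the finite quantity
\[
\MM_\Gamma(\nu)=\sup_{k_0\in\Z^d}\ \sup_{\|f\|_p\le1}\Big\|\sup_{k\in\Lambda\cap(k_0+\Gamma)}|\pi_k(\nu)f|\Big\|_p.
\]
For a compact set $K\subset gH$ and $\ell\ge1$, let $\cL(K,\ell)$ be the set of densities $\nu$ on $gH$, possibly signed, which are supported in $K$ and satisfy $\|\nu\|\le1$ and $\|\nu\|_{\rm Lip}\le2^\ell$. We write $1_K$ for the restriction to $K$ of the Haar measure on the coset. Let $P(H,\Gamma)$ be the following statement: for every such $K$ and every $1<p\le2$ there are $C,c>0$ with
\begin{equation}\label{P}
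\MM_\Gamma(\nu)\le C\ell^C\|\nu\|_*^c\qquad\text{for all }\ell\ge1,\ \nu\in\cL(K,\ell).
\end{equation}
The factor $\|\nu\|_*^c$ allows us to pass to singular measures.

\begin{lemma}\label{up}
Assume $P(H,\Gamma)$ and fix $\eps>0$. Then \eqref{P} holds, with other constants, for all measures $\nu$ on $K$ such that $\|\nu\|\le1$ and $\|\nu(h-1)\|_*\le2^\ell|h|^\eps$ for $h\in H$.
\end{lemma}

\begin{proof}
For $j\ge0$, let $\Phi_j$ be a standard mollifier of radius $2^{-j}$ on $H$, and put $\Phi_{-1}=0$. Then $\nu=\sum_{j\ge0}\nu^j$ in the strong operator topology, where $\nu^j=\nu(\Phi_j-\Phi_{j-1})$. We have $\nu^j/2\in\cL(K',C(j+1))$ for a fixed $K'$, and $\|\nu^j\|_*\lesssim\min\{\|\nu\|_*,2^{\ell-\eps j}\}$. Apply \eqref{P} and sum over $j$.
\end{proof}

Call $H$ \emph{$\Gamma$-invariant} if $\delta_aH=H$ for all $a\in\Gamma$.

\begin{proposition}\label{inv}
Suppose that $H$ is $\Gamma$-invariant and that $g^{-1}\delta_ag\in H^+$ for all $a\in\Gamma$. Then $P(H,\Gamma)$ holds, with constants independent of $\Lambda$. If $g\in H$, the constants are also independent of $G$ and $\pi$.
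\end{proposition}

\begin{proposition}\label{red}
Suppose that $H$ is not $\Gamma$-invariant. Then $P(H,\Gamma)$ follows from finitely many statements $P(H',\Gamma)$ with $H'\supsetneq H$ and $P(H,\Gamma')$ with $\Gamma'\subset\Gamma$ of lower rank. These pairs do not depend on $G,\pi,\Lambda$. The resulting constants depend on $G,\pi,\Lambda$ only through the constants in those statements.
\end{proposition}

In both propositions $g$ may be any element of $L$.

\begin{proof}[Proof of {\rm(iv)}$\Rightarrow${\rm(i)}]
If $H\supset H_0$ is $\Gamma$-invariant, then $H\supset H_a$ for $a\in\Gamma$. By \eqref{chord}, Proposition \ref{inv} applies to $(H,\Gamma)$. Proposition \ref{red} and induction on $\operatorname{codim}H+\operatorname{rank}\Gamma$ now give $P(H,\Gamma)$ for all $H\supset H_0$ and all $\Gamma$. In particular, $P(H_0,\Z^d)$ holds. By Lemma \ref{smooth}, we may apply Lemma \ref{up} to the image of $w$ under $\gamma$. This proves (i) for $p\le2$, and interpolation with $L^\infty$ gives the rest.
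\end{proof}

Proposition \ref{red} rests on the following decomposition, stated in the setting of Subsection \ref{LP}. If $\cJ$ is a nonempty finite list of subsets of $[r]$, each with at least two elements, put
\[
[n]_\cJ=(n_a-n_b)_{a,b\in J,\ J\in\cJ},\qquad n\in\Z^r.
\]

\begin{proposition}\label{sector}
Let $W=X_1+\dots+X_r$, $D=\psi(W)^\sharp$ and $1<p\le2$.
\begin{enumerate}
\item[(a)] We have $\|\sup_{n\in\Z^r}|\psi(W_n)f|\|_p\lesssim\|f\|_p$.
\item[(b)] Let $r\ge2$. There is a finite collection of lists $\cJ$, depending only on $r$, such that for each $f\in L^p(G)$ we can write
\[
D_nf=e_n+\sum_\cJ D_nf^\cJ_{[n]_\cJ}\qquad(n\in\Z^r),
\]
where $\|(e_n)_n\|_{L^p(\ell^2)}+\sum_\cJ\|(f_z^\cJ)_z\|_{L^p(\ell^2)}\lesssim\|f\|_p$.
\end{enumerate}
The constants depend only on $p,r,s$.
\end{proposition}

\section{Proof of Proposition \ref{sector} and the bootstrap argument}\label{S4}

For $r=1$, part (a) is the Hardy--Littlewood theorem. Let $r\ge2$ and assume (a) for fewer generators. We may assume that no $X_i$ is mapped to $0$.

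\subsection{A polynomial identity}
Fix $u\in\Z^r$. Order the indices by decreasing $u_i$, breaking ties by the natural order. For a nonempty set $J\subset[r]$, let $i(J)$ be its first element, and let $J^-$ be $J$ with its last element removed. Put
\[
V_J=-\sum_{b\in J\setminus\{i(J)\}}2^{u_b-u_{i(J)}}X_b,\qquad d_J=\max_{b\in J}u_b-\min_{b\in J}u_b.
\]
These objects depend only on the differences $u_a-u_b$ with $a,b\in J$. If $|J|\ge2$ and $b$ is the last element of $J$, then $i(J^-)=i(J)$, and
\begin{equation}\label{V}
V_{J^-}-V_J=2^{-d_J}X_b.
\end{equation}
Also $V_{\{i\}}=0$ for all $i$, and
\begin{equation}\label{Vtop}
X_i-V_{[r]}=2^{-u_i}W_u\qquad\text{for }i=i([r]).
\end{equation}

Introduce commuting variables $\zeta_J$, and put $\theta_J=1-\zeta_J$. We define a linear map $\Op$ from polynomials of degree at most $r!=M-1$ to measures on $F_r$. Regard $B$ as a word in which each letter $X_i$ occurs $M$ times. Given a monomial $\zeta_{J_1}\cdots\zeta_{J_t}$, choose $t$ distinct positions in $B$, the $q$th of which carries the letter $X_{i(J_q)}$. Replace the letter in the $q$th position by $V_{J_q}$. The image of the monomial is the average of the resulting words over all such choices.

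This map has the following properties.
\begin{enumerate}
\item $\Op(1)=B$, and $\Op$ vanishes on multiples of any $\zeta_{\{i\}}$, since $\varphi(0)=0$.
\item Each word that occurs still contains every letter $X_1,\dots,X_r$.
\item The image of a multiple of $\theta_J$ is a linear combination of differences of two words which differ in just one letter, $X_{i(J)}$ in one and $V_J$ in the other.
\item For $|J|\ge2$, the same holds for multiples of $\theta_J-\theta_{J^-}$, with the letters $V_J$ and $V_{J^-}$.
\end{enumerate}
For (3), note that choosing one additional position and leaving its letter unchanged does not alter the average. For (4), use $i(J^-)=i(J)$.

Define $\Pi^{\{i\}}=\theta_{\{i\}}$, and for $|J|\ge2$ define recursively
\[
\Pi^J=\frac{\theta_J}{\theta_{J^-}}\prod_{b\in J}\Pi^{J\setminus\{b\}},\qquad E^J=\Pi^J-\prod_{b\in J}\Pi^{J\setminus\{b\}}.
\]
One factor of the product is $\Pi^{J^-}$. By induction, $\Pi^J$ is therefore a monomial of degree $|J|!$ in the $\theta_{J'}$ with $J'\subset J$, and it is divisible by $\theta_J$. It follows that $E^J$ is divisible by $\theta_J-\theta_{J^-}$.

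Expand $\Pi^{[r]}$ by repeatedly substituting $\Pi^J=E^J+\prod_b\Pi^{J\setminus\{b\}}$. Modulo the variables $\zeta_{\{i\}}$, we obtain
\[
\Pi^{[r]}\equiv1+\sum_\cJ\prod_{J\in\cJ}E^J.
\]
The sum runs over a finite collection of nonempty lists, possibly with repetitions, which does not depend on $u$. Every term has degree at most $r!$. Applying $\Op$, we get
\begin{equation}\label{id}
B=B^0(u)-\sum_\cJ B^\cJ(u),\qquad B^0(u)=\Op(\Pi^{[r]}),\quad B^\cJ(u)=\Op\Big(\prod_{J\in\cJ}E^J\Big).
\end{equation}
Each of these measures is a combination of boundedly many words with bounded coefficients. The essential point is that $B^\cJ(u)$ depends only on $[u]_\cJ$. We also denote it by $B^\cJ([u]_\cJ)$.

\subsection{Decay estimates for $p=2$}

\begin{lemma}\label{decay}
For $u,v\in\Z^r$,
\[
\|Q_vB^\cJ(u)\|_*\lesssim2^{-\eps(|v|+|[u]_\cJ|)},\qquad\|D_uB^0(u)\|_*\lesssim2^{-\eps|u|}.
\]
\end{lemma}

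\begin{proof}
By property (2), each word in $Q_vB^\cJ(u)$ contains both $\varphi(2^{v_i}X_i)$ and $\varphi(X_i)$. Replacing the smaller of these two letters by $0$ kills the word. So Lemma \ref{word} gives the bound $2^{-\eps|v_i|}$ for each $i$. Properties (2) and (4), together with \eqref{V} and Lemma \ref{word}, give $\|B^\cJ(u)\|_*\lesssim2^{-\eps d_J}$ for each $J\in\cJ$. The first estimate follows by taking a geometric mean.

For the second estimate, recall that
\[
D_u=\sum_I(-1)^{|I|}\prod_{b\in I}\psi(2^{u_b}X_b)\ \psi\Big(\sum_{b\notin I}2^{u_b}X_b\Big).
\]
The letters of each term add up to $W_u$. Since $\theta_{[r]}$ divides $\Pi^{[r]}$, property (3), \eqref{Vtop} and Lemma \ref{word} give the bound $2^{-\eps\max_iu_i}$.

Next fix $i$, and pair each $I\not\ni i$ with $I\cup\{i\}$. In the word for $I\cup\{i\}$, replace the letter $2^{u_i}X_i$ by $0$ and add $2^{u_i}X_i$ to the last letter. The result is the word for $I$, which has the opposite sign. Every word of $B^0(u)$ contains the letter $X_i$, so Lemma \ref{word} gives $\|D_uB^0(u)\|_*\lesssim2^{\eps u_i}$. These two bounds prove the second estimate.
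\end{proof}

\subsection{The bootstrap}
By \eqref{lp}, it suffices to prove (b) for finite sums $f=\sum_jB_jg_j$, using functions which depend linearly on $(g_j)$ and are bounded in terms of $\|(g_j)\|_{L^p(\ell^2)}$. Apply $\delta_j$ to \eqref{id} with $u=n-j$. This gives the identity in (b), with
\[
e_n=\sum_u\delta_{n-u}\big(D_uB^0(u)\big)g_{n-u},\qquad
f_z^\cJ=-\sum_j\delta_j\big(B^\cJ(z-[j]_\cJ)\big)g_j,\quad z\in[\Z^r]_\cJ.
\]
For a measure $\mu$, let $\mathbf R_p(\mu)$ be the norm of $(g_j)\mapsto(\mu_jg_j)$ on $L^p(\ell^2)$. We have
\begin{equation}\label{sums}
\begin{split}
\|(e_n)\|_{L^p(\ell^2)}&\le\sum_u\mathbf R_p\big(D_uB^0(u)\big)\|(g_j)\|_{L^p(\ell^2)},\\
\|(f^\cJ_z)\|_{L^p(\ell^2)}\lesssim\|(Q_{j'}f_z^\cJ)_{j',z}\|_{L^p(\ell^2)}&\le\sum_{v,z'}\mathbf R_p\big(Q_vB^\cJ(z')\big)\|(g_j)\|_{L^p(\ell^2)}.
\end{split}
\end{equation}
In the second line we used \eqref{lp} and grouped the terms according to $v=j'-j$ and $z'=z-[j]_\cJ$. For fixed $(v,z')$, the map $j\mapsto(j',z)$ is injective. Since $\mathbf R_2(\mu)\le\|\mu\|_*$, Lemma \ref{decay} proves (b) for $p=2$.

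\smallskip
\noindent\emph{Part {\rm(b)} at $p$ implies part {\rm(a)} at $p$.}
Restrict $n$ to a finite set, and let $\mathbf b$ be the best constant in (a). By the induction hypothesis, the terms of $D$ with $I\ne\emptyset$ have bounded maximal operators. So the maximal operator of the $|D_n|$ has norm at most $\mathbf b+C$. On a level set of $[n]_\cJ$, some difference $n_a-n_b$ with $a\ne b$ is constant. We can then treat $2^{n_a-n_b}X_a+X_b$ as one generator. Thus the maximal operator of the $D_n$ over a level set is uniformly bounded, again by induction. Part (b) and Lemma \ref{vv}(ii) give $\mathbf b\lesssim(1+\mathbf b)^{1-p/2}$, and so $\mathbf b\lesssim1$.

\smallskip
\noindent\emph{Part {\rm(a)} at $p$ implies part {\rm(b)} on $(q,2]$, where $2/q=1+1/p$.}
Every letter occurring in \eqref{sums} has the form $Y=\pm\sum_{b\in J}2^{n_b}X_b$. For a Schwartz function $\phi$, we have $|\phi(Y)|\lesssim\sum_{i\ge0}2^{-i}\psi(2^iY)$ as measures. Hence (a) and Lemma \ref{vv}(i) bound the norms $\mathbf R_q$ of the measures in \eqref{sums} uniformly. Interpolation with Lemma \ref{decay} makes both series converge for exponents in $(q,2]$.

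\smallskip
Starting from $p=2$ and iterating these two steps, we reach every $p>1$.\qed

\section{Proof of Propositions \ref{inv} and \ref{red}}\label{S5}

For a nonzero $\nu\in\cL(K,\ell)$, we write
\begin{equation}\label{eta}
\eta=\|\nu\|_*\le1,\qquad\ell'=\ell+\log_2(1/\eta).
\end{equation}
Thus $2^{\ell-\ell'}=\eta$ and $(\ell')^C\eta^c\lesssim\ell^C\eta^{c/2}$. A \emph{weight vector} is a common eigenvector of the $\delta_a$, $a\in\Gamma$.

\subsection{The invariant case}
We need to lift densities without losing control of their operator norms.

\begin{lemma}\label{lift}
Let $\iota:F\to L'$ be a surjective homomorphism and let $K\subset L'$ be compact. Every bounded density $\nu$ supported in $K$ is the image of a density $\tilde\nu$, supported in a fixed compact subset of $F$, such that $\|\tilde\nu\|=\|\nu\|$ and $\|\tilde\nu\|_*\lesssim\|\nu\|_*$.
\end{lemma}

\begin{proof}
Choose $0\le\vartheta\in C_c^\infty(F)$ with integral $1$ over each fiber above $K$, and put $\tilde\nu=(\nu\circ\iota)\vartheta$. The corresponding operator has kernel $\nu(\iota(x)^{-1}\iota(y))\vartheta(x^{-1}y)$. By left invariance and the compact support of $\vartheta$, it suffices to estimate this operator with $x,y$ restricted to a fixed compact set $E$.

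On $E\times E$, a Fourier expansion gives $\vartheta(x^{-1}y)=\sum_ic_ia_i(x)b_i(y)$ with $|a_i|,|b_i|\le1$ and $\sum|c_i|<\infty$. So we may discard this factor. The remaining operator is the composition of integration over the fibers, the operator $\nu$, and the adjoint of integration over the fibers. Integration over the fibers is bounded from $L^2(E)$ to $L^2(L')$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inv}]
Put $L'=H$ if $g\in H$, and $L'=H^+$ otherwise. The coset $gL'$ is $\Gamma$-invariant.

We first show that this coset contains a fixed point. The normalizer of a proper invariant subalgebra is invariant and strictly larger. We can therefore pass from $\fl'$ to $\fl$ by adjoining weight vectors $Y_1,\dots,Y_q$, so that each subalgebra is an ideal in the next. Every left coset of $L'$ has a unique representative $\exp(t_qY_q)\cdots\exp(t_1Y_1)$, and the set of these representatives is invariant. Hence the representative $g_0$ of $gL'$ is fixed by $\Gamma$. On a coset of $\Gamma$, the translation $\pi_k(g_0)$ does not depend on $k$. Replacing $\nu$ by $g_0^{-1}\nu$, we may assume that $g\in L'$.

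Let $X_1,\dots,X_r$ be a Malcev basis of $\fl'$ consisting of weight vectors. In the coordinates $\prod_i\exp t_iX_i$, Haar measure is Lebesgue measure. Put $\Psi=\prod_i\psi(2^{-\ell'}X_i)$. The measure $\nu\Psi\Psi$ is a density on $L'$ with fixed compact support, mass at most $1$, and Lipschitz norm at most $2^{C\ell'}$. It is therefore dominated by a positive combination, of bounded total weight, of normalized coordinate cubes of side $2^{-C\ell'}$. The average over such a cube is a composition of $r$ averages of the kind in Lemma \ref{shift}. Thus $\MM_\Gamma(\nu\Psi\Psi)\lesssim(\ell')^r$ for every $p>1$. The same argument in $H$ shows that $\MM_\Gamma(1_{K'})\lesssim1$ for compact $K'\subset H$.

Now let $\iota:F_r\to L'$ send the generators to the $X_i$. Each $\delta_a$, $a\in\Gamma$, lifts to some $\delta_n$, $n\in\Z^r$. Lift $\nu\Psi$ by Lemma \ref{lift}, and apply Lemma \ref{RS} with the homomorphisms $\pi_{k_0}\circ\iota$. For $p=2$, this gives $\MM_\Gamma(\nu\Psi\Psi)\lesssim(\ell')^r\eta^{1/2}$. By interpolation,
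\[
\MM_\Gamma(\nu\Psi\Psi)\lesssim(\ell')^r\eta^c,\qquad1<p\le2.
\]

It remains to estimate $\nu-\nu\Psi\Psi$. Fix $k$, and let $h$ be in the support of $\Psi\Psi$. Since $g,h\in L'$, there are $g',h'\in H$ with
\[
\pi_kg'=\pi_kg,\qquad\pi_kh'=\pi_kh,\qquad|g'|\lesssim1,\qquad|h'|\lesssim2^{-\ell'}.
\]
The Lipschitz bound for $\nu$ gives $|\pi_k(\nu-\nu h)|=|\pi_k(\nu-\nu h')|\lesssim\eta\,\pi_k(1_{K'})$ for a fixed compact set $K'\subset H$. Integrating in $h$, we obtain $\MM_\Gamma(\nu-\nu\Psi\Psi)\lesssim\eta$. This proves \eqref{P}. When $L'=H$, no constant in the argument depends on $G$ or $\pi$.
\end{proof}

\subsection{The non-invariant case}

\begin{proof}[Proof of Proposition \ref{red}]
Some vector of $\fh$ has a weight component outside $\fh$. Subtracting the components that belong to $\fh$, we obtain
\[
W=X_1+\dots+X_r\in\fh,\qquad X_i\notin\fh,\qquad\delta_aX_i=2^{n_i(a)}X_i\quad(a\in\Gamma).
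\]
Here $r\ge2$, and the homomorphisms $n_i:\Gamma\to\Z$ are distinct. Let $H^I$ be generated by $H$ and the groups $\exp\R X_i$, $i\in I$. Let $\Gamma_{ij}=\ker(n_i-n_j)$. We assume $P(H^I,\Gamma)$ for $I\ne\emptyset$ and $P(H,\Gamma_{ij})$ for $i\ne j$.

Every $Y\in\fl$ is a sum of at most $\dim L$ weight vectors. So Proposition \ref{sector}(a) gives
\begin{equation}\label{pos}
\MM_\Gamma(\mu\,\psi(Y))\lesssim\MM_\Gamma(\mu)\qquad\text{for }\mu\ge0,\text{ uniformly in }Y.
\end{equation}

Let $\iota:F_r\to L$ send the generators to the vectors $2^{-\ell'}X_i$. Write $\iota D=\sum_I(-1)^{|I|}D^I$, following the definition of $D$. Then $D^\emptyset=\psi(2^{-\ell'}W)$.

For $I\ne\emptyset$, the measure $\nu D^I$ is the image of a density on $gH\times\R^{|I|+1}$ with fixed compact support and Lipschitz norm at most $2^{C\ell'}$. The map is a fixed analytic map whose chords generate $H^I$. Also $\|\nu D^I\|_*\le\eta$. Lemmas \ref{smooth} and \ref{up} give
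\begin{equation}\label{low}
\MM_\Gamma(\nu D^I)\lesssim\ell^C\eta^c,\qquad I\ne\emptyset.
\end{equation}
Since $W\in\fh$, we have $\nu D^\emptyset\in\cL(K',\ell+C)$ for a fixed compact $K'\subset gH$. Hence $P(H,\Gamma_{ij})$ and \eqref{low} give
\begin{equation}\label{slice}
\MM_{\Gamma_{ij}}(\nu)+\MM_{\Gamma_{ij}}(\nu\,\iota D)\lesssim\ell^C\eta^c.
\end{equation}

Apply Proposition \ref{sector}(b) with the homomorphism $\pi_{k_0}\circ\iota$. For $k=k_0+a$ with $a\in\Gamma$, we get
\[
\pi_k(\nu\,\iota D)f=\pi_k(\nu)e_{n(a)}+\sum_\cJ\pi_k(\nu\,\iota D)f^\cJ_{[n(a)]_\cJ}.
\]
Each level set of $n(a)$, or of $[n(a)]_\cJ$, lies in a coset of some $\Gamma_{ij}$. We apply Lemma \ref{vv}(ii) to each term, using \eqref{slice} to bound $b$ and \eqref{pos} to bound $\mathbf b$ by $C\MM_\Gamma(|\nu|)$. Together with \eqref{low}, this yields
\begin{equation}\label{abs}
\MM_\Gamma(\nu D^\emptyset)\lesssim\ell^C\eta^c\big(1+\MM_\Gamma(|\nu|)\big)^{1-p/2}.
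\end{equation}

First take $\nu$ to be one fixed nonzero density $\nu_0\ge0$. For any compact $K'\subset gH$ we have $1_{K'}\lesssim\nu_0D^\emptyset\psi(Y_1)\cdots\psi(Y_q)$, where $(Y_i)$ is a sufficiently large multiple of a Malcev basis of $\fh$. By \eqref{pos} and \eqref{abs},
\[
\MM_\Gamma(1_{K'})\lesssim\big(1+\MM_\Gamma(\nu_0)\big)^{1-p/2}.
\]
Choosing $K'=\operatorname{supp}\nu_0$ shows that $\MM_\Gamma(\nu_0)\lesssim1$. Hence $\MM_\Gamma(1_{K'})\lesssim1$ for every $K'$.

For general $\nu$, we have $|\nu-\nu D^\emptyset|\lesssim\eta\,1_{K'}$. Thus \eqref{abs} implies
\[
\MM_\Gamma(\nu)\lesssim\ell^C\eta^c\big(1+\MM_\Gamma(|\nu|)\big)^{1-p/2}.
\]
Applied to $|\nu|\in\cL(K,\ell)$, this gives $\MM_\Gamma(|\nu|)\lesssim\ell^{C}$. Applied once more to $\nu$, it gives \eqref{P}.
\end{proof}

\section{Necessity of the chord condition; Unboundedness}\label{S6}

We keep the model of Section \ref{S3}.

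\begin{lemma}\label{lower}
Let $U$ be a compact symmetric neighborhood of $1$ in a subgroup of $L$. Let $k,a_1,\dots,a_N\in\Z^d$, and put $g_i=\delta_{a_i}g$. Suppose that for some integer $R\ge2$,
\[
\delta_{a_i}\cC\subset U^R\quad\text{for all }i,\qquad\pi_k(g_i^{-1}g_j)\notin\pi_k(U^{2R})\quad\text{for }i\ne j.
\]
Then there is a nonempty bounded open set $E\subset G$ such that
\[
|\{x:\ x\Sigma_{k+a_i}\subset E\text{ for some }i\}|\ge cN|E|,
\]
where $c>0$ depends only on $U$.
\end{lemma}

\begin{proof}
The compact sets $\pi_k(U^Rg_i^{-1})$ are disjoint. So are the sets $O_i=O\,\pi_k(U^Rg_i^{-1})$, if $O$ is a small open ball about $1$ in $G$. Put $E=O\,\pi_k(U^{2R})$. Since $g_i^{-1}\delta_{a_i}\Sigma\subset U^R$, we have $x\Sigma_{k+a_i}\subset E$ for $x\in O_i$.

By Guivarc'h's theorem \cite{Gui}, the Haar measure of $U^R$ in the subgroup is comparable to a fixed power of $R$. A maximal disjoint family of sets $U^{\lfloor R/2\rfloor}h$, $h\in U^{2R}$, therefore has boundedly many members. It follows that $U^{2R}$ is covered by boundedly many right translates of $U^R$. Hence $|E|\lesssim|O\,\pi_k(U^R)|=|O_i|$.
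\end{proof}

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(iv)}]
Suppose that \eqref{chord} fails for $a$. Choose a sequence $k^{(n)}$ such that $\|\log(g^{-1}\delta_ag)\|_{k^{(n)},H_a}\to\infty$. The vectors $Y$ for which $\|Y\|_{k^{(n)},H_a}$ is bounded form a subalgebra $\mathfrak s$. Pass to a subsequence for which $\dim\mathfrak s$ is maximal. Then
\begin{equation}\label{esc}
\|Y\|_{k^{(n)},H_a}\to\infty\qquad\text{for every }Y\notin\mathfrak s.
\end{equation}
Put $S=\exp\mathfrak s$ and $g_j=\delta_{ja}g$. By construction, $g_0S\ne g_1S$. For fixed $i$, the class of $\log(g_i^{-1}g_j)$ in $\fl/\mathfrak s$ is a Laurent polynomial in $2^j$. It cannot vanish at both $j=0$ and $j=1$, so it has finitely many zeros. Hence there are infinitely many distinct cosets $g_jS$.

Choose $N$ indices $j$ giving distinct cosets. Fix a compact symmetric neighborhood $U$ of $1$ in $H_a$, and take $R$ so large that $\delta_{ja}\cC\subset U^R$ for these indices. By \eqref{esc}, Lemma \ref{lower} applies with $k=k^{(n)}$ for large $n$. Since $N$ is arbitrary, (iii) fails. This completes the proof of Theorem \ref{T2}.
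\end{proof}

\section{Proof of Theorem \ref{T1}; General matrices}\label{S7}

\subsection{The model}
Let $G=\R^d\times\R^m$, with product $(x,z)(x',z')=(x+x',z+z'+(x^{\mathsf T}A_ix')_i)$. After the substitution $y\mapsto-y$, the averages defining $\mathcal E_{A,\Lambda}$ are those given by $\gamma_k(y)=(t_ky,0)$. We use the model $L=\R^d\times\mathbb M_d(\R)$, with
\begin{gather*}
(x,Z)(x',Z')=(x+x',\,Z+Z'+xx'^{\mathsf T}),\qquad\delta_k(x,Z)=(t_kx,\,t_kZt_k),\\
\pi(x,Z)=\big(x,(\langle A_i,Z\rangle)_i\big),\qquad\gamma(y)=(y,0).
\end{gather*}
Here $\langle\cdot,\cdot\rangle$ is the Hilbert--Schmidt inner product. Only $G$ and $\pi$ depend on $A$.

The group $H_0$ projects onto $\R^d$, so it contains $[L,L]$. It is therefore the common kernel of the homomorphisms $L\to\R$ which are constant on $\Sigma$. Every homomorphism $L\to\R$ has the form $\xi\cdot x+\langle S,Z-xx^{\mathsf T}/2\rangle$ with $S$ symmetric. It is constant on $\Sigma$ exactly when $\xi=0$ and $S\in\R I$. Thus
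\[
H_0=\ker\chi,\qquad\chi(x,Z)=\tr Z-|x|^2/2,\qquad\chi(g)=-1/2.
\]
In particular, $H_0$ has codimension one, and $\delta_aH_0=H_0$ if and only if $a\in\Z\one$.

A traceless matrix $Z$ satisfies $\pi_k(0,Z)=\pi_k(0,I)$ exactly when $\langle S^\circ,Z\rangle=\tr S$ for all $S\in\mathcal V_k$. By duality,
\begin{equation}\label{kap}
\|(0,I)\|_{k,H_0}=\kappa(k).
\end{equation}

\subsection{The upper bound}
We may assume that $\Lambda$ is finite. Put $N=N(A,\Lambda)$. On each line parallel to $\one$, list the points of $\Lambda$ in increasing order and distribute them cyclically among $N$ sets. In each set, two distinct points $k$ and $k+j\one$ satisfy
\begin{equation}\label{sparse}
4^{|j|}>1+\kappa(k).
\end{equation}
The $p$th power of the maximal function is at most the sum of the $p$th powers of the $N$ partial maximal functions. So it suffices to prove a bound depending only on $p$ and $d$ when $\Lambda$ satisfies \eqref{sparse}.

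By Lemmas \ref{smooth} and \ref{up}, we need $P(H_0,\Z^d)$ with uniform constants. Proposition \ref{inv} gives $P(L,\Gamma)$ uniformly. By repeated use of Proposition \ref{red}, it remains to prove $P(H_0,\Z\one)$ uniformly, since this implies $P(H_0,\Gamma)$ for all $\Gamma\subset\Z\one$.

Let $\nu\in\cL(K,\ell)$, and define $\eta,\ell'$ by \eqref{eta}. Fix a line $k_0+\Z\one$ and put $\kappa=\kappa(k_0)$. If $\kappa=\infty$, the line contains at most one point of $\Lambda$, and the bound follows by interpolation between $L^1$ and $L^2$.

Suppose that $\kappa<\infty$. Write $\nu=(0,-I/(2d))\,\nu'$, where $\nu'$ is a density on $H_0$. By \eqref{kap}, there are a central unit vector $Z_0\in\fh_0$ and $0\le t\le\kappa$ such that $\pi_{k}(0,-I/(2d))=\pi_{k}(\exp tZ_0)$ for $k=k_0$. This identity then holds on the whole line, since $\delta_{j\one}$ acts on the center as multiplication by $4^j$. So we may replace $\nu$ by
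\[
\exp(tZ_0)\nu'=\big[\exp(tZ_0)\psi(2^{-\ell'}Z_0)\big]\nu'+\nu'',\qquad|\nu''|\lesssim\eta\big[\exp(tZ_0)\psi(Z_0)\big]1_{K'}.
\]
Here $K'\subset H_0$ is a fixed compact set, and the bound for $\nu''$ comes from the Lipschitz bound for $\nu'$.

By \eqref{sparse}, an interval of length $\log_2(1+\kappa)+O(\ell')$ contains $O(\ell')$ of the numbers $2j$ with $k_0+j\one\in\Lambda$. By Lemma \ref{shift}, the maximal operators of the two bracketed measures along the line have norm $O(\ell')$. Proposition \ref{inv} with $g=1$ gives $\MM_{\Z\one}(\nu')\lesssim\ell^C\eta^c$ and $\MM_{\Z\one}(1_{K'})\lesssim1$, uniformly in $\pi$. Composing these estimates proves \eqref{P}.

\subsection{The lower bound}
Let $T\ge0$, and suppose that $\Lambda$ contains $n$ points $k+j\one$ with $0\le j\le T$. We claim that
\begin{equation}\label{lb}
\|\mathcal E_{A,\Lambda}\|_{L^p\to L^p}^p\gtrsim n\qquad\text{if }\kappa(k)>C_d16^T.
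\end{equation}
Let $U=\{h\in H_0:|h|\le1\}$ and $g_j=\delta_{j\one}g$. Choose an integer $R\approx4^T$ so that $\delta_{j\one}\cC\subset U^R$ for $0\le j\le T$. Suppose that $\pi_k(g_i^{-1}g_j)=\pi_k(h)$ with $i\ne j$ and $h\in U^{2R}$. Then $g_i^{-1}g_jh^{-1}$ belongs to $\ker\pi_k$, so it has the form $(0,Z)$. Since $L$ has step two, $|Z|\lesssim R^2$. Applying $\chi$ gives $|\tr Z|=|4^i-4^j|/2\ge1$. Now \eqref{kap} yields
\[
\kappa(k)\le\frac{d\,|Z^\circ|}{|\tr Z|}\lesssim16^T,
\]
which is impossible if $C_d$ is large. So Lemma \ref{lower} applies. Testing on the indicator function of the set $E$ proves \eqref{lb}.

If $\kappa(k)=\infty$, then \eqref{lb} holds for every $T$. If $\kappa(k)$ is finite and large, the interval $0\le j\le\log_4(1+\kappa(k))$ splits into boundedly many intervals to which \eqref{lb} applies, after a translation of $k$ along $\one$. If $\kappa(k)$ is bounded, so is the count in the definition of $N(A,\Lambda)$, and we use the fact that a single average has norm $1$. This proves Theorem \ref{T1}.\qed

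\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{C1}]
We have $N(A,\Z^d)\approx\log(2+\sup_k\kappa(k))$. Normalizing $\tr S=d$ shows that $\sup_k\kappa(k)=\infty$ exactly when $I$ is in the closure of $\bigcup_k\mathcal V_k$.

Let $m=1$, and suppose that $c_nt_{k^{(n)}}At_{k^{(n)}}\to I$. Comparing diagonal entries, we see that each ratio $4^{k^{(n)}_i-k^{(n)}_j}$ has a finite nonzero limit, and so is eventually constant. Hence $\mathcal V_{k^{(n)}}$ is eventually a fixed line, which must contain $I$. Thus $A=ct_k^{-2}$ for some $k$ and some $c\ne0$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
For (a), take $L=G$ and $\pi=\mathrm{id}$, so that $H^+=H$ for every $H$. For $a\ne0$, the group $H_a$ equals $H_1$, the smallest dilation invariant subgroup containing $\cC_0$. Condition \eqref{chord} says that the closed set $gH_1$ is dilation invariant. Since $\delta_{-j}g\to1$ as $j\to\infty$, this holds if and only if $g\in H_1$, that is, $\Sigma_0\subset H_1$.

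For (b), take $L=F_d$, with $\pi$ sending the generators to the $X_i$ and $\gamma=\exp\phi$ in the first layer. Let $V$ be the linear span of $\phi(\Omega)$, and let $F_V$ be the subgroup generated by $\exp V$. By hypothesis, the differences $\phi(y)-\phi(y')$ span $V$. So $H_0\subset F_V$ maps onto $F_V/[F_V,F_V]$, and hence $H_0=F_V$. In particular $g\in H_0$, so $g^{-1}\delta_ag\in H_a$ for every $a$. This is \eqref{chord}.
\end{proof}

\end{document}
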